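\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks[2]

\begin{document}

\title{The double wheel conjecture for perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goedgebeur, Jooken, Van den Eede and Zamfirescu (arXiv:2606.22253)
conjectured that, for large orders, double wheels have the fewest
perfect matchings among $4$-connected planar triangulations. The known
lower bound was linear. We confirm the conjecture and extend it to
all $4$-connected planar graphs. For large even order $n$, the minimum
is $(n-2)^2/2$, only the double wheel attains it, and the next smallest
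value is $(3/4+o(1))n^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{perfect matching} of a graph is a set of edges covering each
vertex exactly once. Their number in a graph $G$ is denoted by $m(G)$.
A \emph{triangulation} is a simple plane graph in which every face is
bounded by a triangle.

The least positive value of $m(G)$ over planar graphs of a given order
depends strongly on connectivity. Goedgebeur, Jooken, Van den Eede and
Zamfirescu~\cite{GJVZ} showed that it is bounded for $3$-connected
planar graphs, and even for triangulations of minimum degree four.
Dai and Lu~\cite{DL} proved that it is exponential for $3$-connected
planar graphs of minimum degree five. For $4$-connected planar graphs,
the known lower bound is linear and the best examples are
quadratic~\cite{GJVZ}. The linear bound follows from the rank theorem
of Edmonds, Lov\'asz and Pulleyblank~\cite{ELP}. The following answer
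was proposed for triangulations.

\begin{conjecture}[Double wheel conjecture]\label{conj:dw}
\textup{\cite[Conjecture~2]{GJVZ}}
If $n$ is even and sufficiently large, then the double wheel minimizes
$m(G)$ among the $4$-connected planar triangulations of order $n$.
\end{conjecture}

This is the matching analogue of a conjecture of Hakimi, Schmeichel
and Thomassen~\cite{HST} on Hamiltonian cycles, for which Liu, Wang
and Yu~\cite{LWY} obtained a quadratic lower bound. Their bound yields
only linearly many perfect matchings, because a Hamiltonian cycle
corresponds to a pair of them.

The \emph{double wheel} of order $n\ge6$ consists of a cycle of length
$n-2$, its \emph{rim}, and two nonadjacent \emph{hubs}, each joined to
the whole rim. For even $n$ it has $(n-2)^2/2$ perfect matchings.
Indeed, the partners of the hubs must be at odd distance on the rim,
and each such choice has exactly one completion. Small graphs can have
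fewer: the square of the $8$-cycle is planar and $4$-connected and has
$14$ perfect matchings, against $18$ for the double wheel.

We settle Conjecture~\ref{conj:dw} in a stronger form, which allows
arbitrary faces and separates the double wheel from all other graphs
by a constant factor.

\begin{theorem}\label{thm:main}
There are constants $n_0$ and $c$ such that every $4$-connected planar
graph $G$ of even order $n\ge n_0$ satisfies
\[
                         m(G)\ge\frac{(n-2)^2}{2},
\]
with equality if and only if $G$ is the double wheel. If $G$ is not
the double wheel, then
\begin{equation}\label{eq:second}
                  m(G)\ge\frac34n^2-cn(\log n)^{69}.
\end{equation}
\end{theorem}

The coefficient $3/4$ is best possible, even for triangulations
(Lemma~\ref{lem:example}). Most of the work goes into describing the
graphs with few perfect matchings. A \emph{rim path} of $G$ is a path
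whose vertices have degree four in $G$ and are all adjacent to two
specified vertices outside the path, again called its hubs.

\begin{theorem}\label{thm:structure}
Every $4$-connected planar graph $G$ of even order has a nonempty set
$X$ of vertices, with
\[
                       |X|\le(18280\log m(G))^{23},
\]
such that $V(G)\setminus X$ can be partitioned into at most $|X|$ rim
paths.
\end{theorem}

The plan of the proof comes from the solution by Feng and
Zhou~\cite{FZ} of the biwheel conjecture for braces. They use an
exponential estimate to exclude graphs without large hubs. They also
delete two hubs and show that long paths of degree-two vertices in the
remaining graph multiply its matching count by a quadratic
factor~\cite[Lemmas~3.4 and~4.1]{FZ}.
Section~\ref{sec:completion} adapts this two-hub count. Their way of
reaching the hubs uses permanents and the generation theorem for
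braces, and is confined to bipartite graphs. We find the hubs from the
dual of a weighted matching problem on the chords of a Hamiltonian
cycle.

Logarithms are to base two. No attempt is made to optimize constants
or exponents; the proof works with
\begin{equation}\label{eq:threshold}
                 n_0=2^{2000},\qquad c=176\cdot36560^{69}.
\end{equation}

\section{Preliminaries and rigid cycles}\label{sec:prelim}

Undefined terms are as in~\cite{LP}. Graphs are simple unless they are
called multigraphs. A path is \emph{even} or \emph{odd} according to
its number of vertices. A \emph{chord} of a cycle is an edge outside
the cycle with both ends on it. The \emph{colours} of the vertices of
an even cycle refer to its proper two-colouring. For a vertex set $B$,
let $\partial(B)$ be the set of edges with exactly one end in $B$.
A family of sets is \emph{laminar} if any two members are disjoint or
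nested. Members may be repeated, and are counted with multiplicity.
For a function $f$ and a finite set $U$, put
$f(U)=\sum_{u\in U}f(u)$.

We use four published results. In the first, the case $|Z|=2$ is due
to Thomas and Yu, and the other assertions follow from Tutte's work.

\begin{theorem}\label{thm:ham}
\textup{\cite{Tutte,TY}}
Let $G$ be a $4$-connected planar graph. Each edge of $G$ lies on a
Hamiltonian cycle, and $G-Z$ is Hamiltonian for every set $Z$ of at
most two vertices.
\end{theorem}

\begin{theorem}\label{thm:cubic}
\textup{\cite[Theorem~1]{EKKKN}}
A loopless bridgeless cubic multigraph of order $q$ has at least
$2^{q/3656}$ perfect matchings.
\end{theorem}

\begin{theorem}\label{thm:dual}
\textup{\cite{CM}; see also \cite[Chapters~25 and~26]{Schrijver}}
Let $w$ be an integer weight function on the edges of a graph. There
are nonnegative integers $\pi_v$, for the vertices $v$, and $z_B$, for
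the vertex sets $B$ of odd size at least three, such that the sets
with $z_B>0$ form a laminar family,
\[
       \pi_u+\pi_v+\sum_{B\ni u,v}z_B\ge w(uv)
                        \quad\text{for every edge }uv,
\]
and $\sum_v\pi_v+\sum_Bz_B(|B|-1)/2$ is the maximum weight of a
matching.
\end{theorem}

A graph is \emph{factor-critical} if the deletion of any one vertex
leaves a graph with a perfect matching. We need the following part of
the Gallai--Edmonds theorem.

\begin{theorem}\label{thm:ge}
\textup{\cite[Theorem~3.2.1]{LP}}
Suppose that a maximum matching of a graph $J$ misses exactly one
vertex. Let $U$ be the set of vertices missed by some maximum
matching, and let $A$ be the set of vertices outside $U$ with a
neighbour in $U$. Then $J[U]$ has $|A|+1$ components, and each is
factor-critical.
\end{theorem}

Call a pair $(K,C)$ \emph{rigid} if $K$ is a graph of even order, $C$
is a Hamiltonian cycle of $K$, and no chord of $C$ lies in a perfect
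matching of $K$. The next lemma is a special case of the canonical
partition of Kotzig and Lov\'asz~\cite[Chapter~5]{LP}. We derive it in
the form required later.

\begin{lemma}\label{lem:barrier}
Let $(K,C)$ be rigid and $x\in V(K)$. There is a vertex set $S$
containing $x$ such that
\begin{enumerate}
\item[\textup{(i)}] $K-x-v$ has a perfect matching for every
$v\notin S$;
\item[\textup{(ii)}] no two vertices of $S$ are consecutive on $C$;
\item[\textup{(iii)}] no chord has exactly one end in a component of
$C-S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:ge} to $K-x$ and put $S=A\cup\{x\}$. The $|S|$
components of $K[U]$ are components of $K-S$. On the other hand, the
spanning subgraph $C-S$ of $K-S$ has at most $|S|$ components. Hence
$U=V(K)\setminus S$, and $C-S$ has exactly $|S|$ components, with the
same vertex sets as those of $K[U]$. This gives (i) and (ii), and shows
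that no chord joins two components of $C-S$.

These components are odd paths, so all vertices of $S$ have the same
colour. Suppose a chord joins a vertex $v$ of a component $R$ to a
vertex $x'\in S$. Both ends of the path $C-V(R)$ lie in $S$, so
$C-V(R)-x'$ is a union of even paths. Also $K[V(R)]-v$ has a perfect
matching, since $K[V(R)]$ is factor-critical. Thus $vx'$ lies in a
perfect matching of $K$, contrary to rigidity.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(K,C)$ be rigid.
\begin{enumerate}
\item[\textup{(i)}] Each path of $C$ joining the ends of a chord has
an internal vertex of degree two in $K$.
\item[\textup{(ii)}] If $\ell\ge1$ consecutive vertices of $C$ have
degree at least three in $K$, then $K$ has a matching that contains
$\ell$ chords and misses exactly two vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use induction on the length of the path $Q$. Let $xx'$ be the
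chord joining its ends, and take the set $S$ given by
Lemma~\ref{lem:barrier} for $x$. Part (iii) of that lemma gives
$x'\in S$. By part (ii), the interior of $Q$ contains a component $R$
of $C-S$. If no chord meets $R$, its vertices have degree two.
Otherwise some chord has both ends in $R$, and induction applies to
the subpath of $R$ between them.

For (ii), let the vertices be $x_1,\ldots,x_\ell$ in order, and choose
a chord $x_ix_i'$ at each. By (i), no $x_i'$ belongs to
$\{x_1,\ldots,x_\ell\}$. The vertices $x_i$ and $x_i'$ have the same
colour, since otherwise $C-x_i-x_i'$ would have a perfect matching.
The cyclic order $x_i,x_{i+1},x_i',x_{i+1}'$ is impossible: colours
would alternate along it, and deleting these four vertices from $C$
would leave even paths. Therefore the $2\ell$ ends are distinct and
occur in the cyclic order
\[
                 x_1,\ldots,x_\ell,x_\ell',\ldots,x_1'.
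\]
Consecutive terms have different colours, except for $x_\ell,x_\ell'$
and $x_1',x_1$. Deleting all these vertices from $C$ thus leaves
exactly two odd paths. Add maximum matchings of the remaining paths to
the $\ell$ chords.
\end{proof}

Finally, let $u,v$ be two vertices of a plane graph whose set $T$ of
common neighbours has size $t\ge3$. The edges between $\{u,v\}$ and
$T$ form a plane copy $\Gamma(u,v)$ of $K_{2,t}$. It has $t$ faces,
each bounded by a cycle $uxvx'$ with $x,x'\in T$, and each vertex of
$T$ is incident with two of them. A path with no edge and no internal
vertex in $\Gamma(u,v)$ runs through a single face. If both its ends
lie in $T$, they are the two vertices of $T$ on that face.

\section{Chords and laminar cuts}\label{sec:chords}

In this section and the next, $G$ is a $4$-connected plane graph of
even order $n$, with vertex set $V$ and a fixed Hamiltonian cycle $H$.
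A \emph{chord} means a chord of $H$ unless another cycle is named.
Every vertex is incident with at least two chords. Let $D$ be the
largest number of chords in a perfect matching of $G$. A Hamiltonian
cycle is the union of two perfect matchings, so
\begin{equation}\label{eq:fewchords}
 \text{every Hamiltonian cycle of $G$ contains at most $2D$ chords
 of $H$.}
\end{equation}
In particular, $D\ge1$ by Theorem~\ref{thm:ham}.

The first lemma applies Theorem~\ref{thm:cubic} to a union of three
perfect matchings. This device is due to Seymour, who used it for
regular graphs; see~\cite{EKKKN}.

\begin{lemma}\label{lem:exponential}
We have $D\le1828\log m(G)$.
\end{lemma}
\begin{proof}
Let $M$ be a perfect matching with $D$ chords. Their ends divide $H$
into $2D$ paths. The internal vertices of each path are matched to
one another by $M$, so their number is even. In $H\cup M$, replace
each of these paths by one edge. The result is a loopless cubic
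multigraph of order $2D$, which is bridgeless because it is
Hamiltonian. Each of its perfect matchings extends uniquely along the
paths to a perfect matching of $H\cup M$. Hence
$m(G)\ge2^{2D/3656}$.
\end{proof}

\begin{lemma}\label{lem:certificate}
There are a function $y\colon V\to\mathbb Z$ and a laminar family
$\cL$ of odd sets $B\subset V$, with $3\le|B|\le n-3$, having the
following properties. For an edge $e=uv$, put
\[
 \rho(e)=|\{B\in\cL:e\in\partial(B)\}|,\qquad
 \sigma(e)=y(u)+y(v)-\rho(e).
\]
Then $\sigma\ge0$ on $E(H)$, $\sigma\ge2$ on the chords, and
\begin{equation}\label{eq:budget}
 \sigma(E(H))+\sum_{B\in\cL}\bigl(|\partial(B)\cap E(H)|-2\bigr)=4D.
\end{equation}
Moreover, for all vertices $v$ and edges $e$,
\begin{equation}\label{eq:dualbounds}
                      |y(v)|\le2D,\qquad\rho(e)\le4D.
\end{equation}
\end{lemma}
\begin{proof}
Give weight $n$ to the edges of $H$ and weight $n+1$ to the chords.
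A matching that is not perfect has weight at most
$(n/2-1)(n+1)<n^2/2$. The maximum weight of a matching is therefore
$n^2/2+D$. Take $\pi$ and $z$ from Theorem~\ref{thm:dual}, let $\cL$
contain $z_B$ copies of $B$, and set
\[
                     y(v)=2\pi_v-n+\sum_{B\ni v}z_B.
\]
Then $\sigma(uv)=2(\pi_u+\pi_v+\sum_{B\ni u,v}z_B-n)$, which gives
both lower bounds on $\sigma$. Also
\begin{equation}\label{eq:value}
       y(V)-|\cL|=2\sum_v\pi_v-n^2+\sum_Bz_B(|B|-1)=2D.
\end{equation}
If a member has the form $V\setminus\{v\}$, discard it and decrease
$y(v)$ by one. This changes neither $\sigma$ nor $y(V)-|\cL|$, so we
may assume that all members have size at most $n-3$. Summing the
definition of $\sigma$ over $E(H)$ and using~\eqref{eq:value}
gives~\eqref{eq:budget}.

For $v\in V$, let $H_v$ be a Hamiltonian cycle of $G-v$. It has
vertices inside and outside each $B\in\cL$, and so contains at least
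two edges of $\partial(B)$. Consequently
\[
       0\le\sigma(E(H_v))\le2y(V)-2y(v)-2|\cL|=4D-2y(v).
\]
Thus $y\le2D$ everywhere. The inequality
$0\le\rho(uv)\le y(u)+y(v)$, valid for every edge, gives the remaining
bounds in~\eqref{eq:dualbounds}.
\end{proof}

Fix such $y$ and $\cL$. Call a member $B$ an \emph{arc} if
$|\partial(B)\cap E(H)|=2$, that is, if $H[B]$ is a path. Each other
member has $|\partial(B)\cap E(H)|\ge4$. All terms
in~\eqref{eq:budget} are nonnegative, so at most $2D$ members are not
arcs.

\begin{lemma}\label{lem:depth}
Every vertex belongs to at most $83D^3$ members of $\cL$.
\end{lemma}
\begin{proof}
Put $g=8D^2+1$. The members containing a given vertex form a chain,
and $3g(2D+1)+2D\le83D^3$. It is therefore enough to rule out a chain
of $3g(2D+1)$ arcs. Suppose there is one. List it in increasing order,
divide it into $2D+1$ consecutive groups, and divide each group into
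three consecutive blocks of $g$ members.

Consider the $i$th group. By~\eqref{eq:dualbounds}, no set occurs more
than $4D$ times in $\cL$. Since $g>4D$, some vertex $x_i$ belongs to
the last member of the middle block but not to its first member.
Choose a chord $e_i$ at $x_i$ and a Hamiltonian cycle $H_i$ through
$e_i$. By~\eqref{eq:fewchords} and~\eqref{eq:dualbounds}, there are at
most $8D^2<g$ members $B$ for which $\partial(B)\cap E(H_i)$ contains
a chord of $H$. Hence we can choose $B_i$ in the first block and
$B_i'$ in the third so that
\begin{equation}\label{eq:agree}
       \partial(B)\cap E(H_i)=\partial(B)\cap E(H)
                          \qquad(B\in\{B_i,B_i'\}).
\end{equation}
Here the left side is contained in the right side, and equality holds
because it has at least two edges. Put $W_i=B_i'\setminus B_i$. The
chord $e_i$ has the end $x_i\in W_i$ and belongs to neither cut, so
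both its ends lie in $W_i$. The sets $W_i$ are pairwise disjoint.

Let $Z$ be any Hamiltonian cycle that agrees with $H$ on
$\partial(B_i)$ and $\partial(B_i')$. Then $Z[B_i]$ and
$Z[V\setminus B_i']$ are paths with at least three vertices, and their
ends are determined by the cut edges. The other edges of $Z$ form two
disjoint paths that cover $W_i$ and join the ends of $Z[B_i]$ to those
of $Z[V\setminus B_i']$. By~\eqref{eq:agree}, the same description
applies to $H_i$. Replace the two connecting paths of $Z$ by those of
$H_i$. Whichever way they pair the ends, the result is a Hamiltonian
cycle. It contains $e_i$ and differs from $Z$ only in edges with both
ends in $W_i$.

No such edge belongs to any of the cuts $\partial(B_j)$ or
$\partial(B_j')$. Starting from $H$, we can therefore make the
replacement for $i=1,\ldots,2D+1$ in turn. The final cycle contains
all the chords $e_i$, contradicting~\eqref{eq:fewchords}.
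\end{proof}

We now cut $H$ into few paths, each of which can be closed up to a
rigid pair. Put $\Lambda=85D^3$.

\begin{lemma}\label{lem:segments}
There are a set $F$ of $s$ edges of $H$, where $1\le s\le3000D^4$, and
a function $\varphi\colon V\to\mathbb Z$ with the following
properties. Call the $s$ components of $H-F$ \emph{segments}.
\begin{enumerate}
\item[\textup{(i)}] If a chord $uv$ joins two different segments, then
$\varphi(u)+\varphi(v)>0$.
\item[\textup{(ii)}] For each segment $P$ there is a rigid pair
$(K_P,C_P)$ such that $P$ is a subpath of $C_P$, and the chords of
$C_P$ are exactly the chords of $H$ with both ends in $P$.
\item[\textup{(iii)}] The restriction of $\varphi$ to $V(P)$ extends
to a function $\varphi_P$ on $V(K_P)$ with $|\varphi_P|\le\Lambda$ and
$\max\varphi_P\ge0$. If a matching of $K_P$ contains $j$ chords and
$U$ is the set of vertices it misses, then
\begin{equation}\label{eq:missed}
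                            2j\le-\varphi_P(U).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Call an edge $e$ of $H$ \emph{bad} if $\sigma(e)>0$ or if
$e\in\partial(B)$ for a member $B$ that is not an arc. Since $\sigma$
is integral and $q\le2(q-2)$ for $q\ge4$, equation~\eqref{eq:budget}
allows at most $8D$ bad edges. If there are none, declare one edge of
$H$ bad. In either case their number is at most $8D$.

Call a member of $\cL$ \emph{local} if it contains no end of a bad
edge. Local members are arcs, and by Lemma~\ref{lem:depth} at most
$16D\cdot83D^3$ members are nonlocal. Let $F$ consist of the bad edges
and all edges of $\partial(B)\cap E(H)$ for nonlocal $B$. Each
nonlocal member contributes at most two edges that are not bad, so
\[
                 1\le s\le8D+32\cdot83D^4\le3000D^4.
\]

Every local member $B$ spans a subpath of a segment. Indeed, $H[B]$
has no bad edge. If it had an edge of $\partial(B')$ with $B'$
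nonlocal, then $B$ would meet $B'$ without being contained in it.
Laminarity would give $B'\subseteq B$, making $B$ nonlocal.

Let $\varphi(v)$ be $y(v)$ minus the number of local members
containing $v$. Then $|\varphi|\le2D+83D^3\le\Lambda$. For an edge
$uv$, let $\lambda(uv)$ count the local members containing both ends,
and put
\begin{equation}\label{eq:tau}
              \tau(uv)=\varphi(u)+\varphi(v)+2\lambda(uv).
\end{equation}
Thus $\tau(e)-\sigma(e)$ is the number of nonlocal members $B$ with
$e\in\partial(B)$. It follows that $\tau=0$ on the edges of the
segments and $\tau\ge2$ on the chords. A chord between different
segments has $\lambda=0$, which proves (i).

Fix a segment $P$. Extend it to an even cycle $C_P$ by adding two or
three new vertices. Let $K_P$ consist of $C_P$ and the chords of $H$
with both ends in $P$. Starting at one end of $P$, define $\varphi_P$
on the new vertices in succession, each value being the negative of
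the preceding one. Then $|\varphi_P|\le\Lambda$ and
$\max\varphi_P\ge0$. Define $\tau$ on the new edges
by~\eqref{eq:tau}, using $\varphi_P$ and $\lambda=0$. It vanishes on
every edge of $C_P$ except possibly the last new edge $e^*$.

Put $\Theta=\varphi_P(V(K_P))+\sum_B(|B|-1)$, where $B$ ranges over
the local members contained in $V(P)$. A matching $N$ of $K_P$ has at
most $(|B|-1)/2$ edges inside $B$. If $U$ is the set of vertices
missed by $N$, then
\begin{equation}\label{eq:theta}
                       \tau(N)\le\Theta-\varphi_P(U).
\end{equation}
Equality holds for both perfect matchings of $C_P$, since every $B$
spans an odd subpath of $P$. Applying this to the one that avoids
$e^*$ gives $\Theta=0$, and applying it to the other gives
$\tau(e^*)=0$. Hence $\tau(N)\ge2j$ whenever $N$ contains $j$ chords,
and~\eqref{eq:theta} yields~\eqref{eq:missed}. The case
$U=\varnothing$ shows that $(K_P,C_P)$ is rigid.
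\end{proof}

\section{Hubs and rim paths}\label{sec:hubs}

This section proves Theorem~\ref{thm:structure}, with the notation of
Lemma~\ref{lem:segments}. The function $\varphi$ ranks the segments,
and Euler's formula then produces a small set of possible hubs.

\begin{lemma}\label{lem:hubs}
There is a set $Y\subseteq V$ with $|Y|\le2s^2$ such that every
subpath of a segment with $2\Lambda+2$ vertices contains a vertex with
at least two neighbours in $Y$.
\end{lemma}
\begin{proof}
For each segment $P$, put $a(P)=\max\varphi_P\ge0$. Choose
$x\in V(K_P)$ attaining this maximum, and take the set $S$ given by
Lemma~\ref{lem:barrier} for $x$. Call the vertices of $S\cap V(P)$
\emph{base vertices}. If $v\in V(P)$ is not a base vertex, then
$K_P-x-v$ has a perfect matching, and~\eqref{eq:missed} gives
\begin{equation}\label{eq:nonbase}
                          \varphi(v)\le-a(P)\le0.
\end{equation}
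Suppose a chord joins such a vertex $v$ to a vertex $v'$ of another
segment $P'$. By Lemma~\ref{lem:segments}(i),
$\varphi(v')>a(P)\ge0$. Comparing with~\eqref{eq:nonbase} for $P'$,
we conclude that
\begin{equation}\label{eq:upward}
         v'\text{ is a base vertex of }P'
                  \quad\text{and}\quad a(P')>a(P).
\end{equation}

Let $Y(P)$ be the set of vertices outside $P$ that are joined by a
chord to a nonbase vertex of $P$. We show that $|Y(P)|\le2s$. Call a
segment $P'$ \emph{higher} if $a(P')>a(P)$, and let $S^*$ be the set
of base vertices of the higher segments. By~\eqref{eq:upward},
$Y(P)\subseteq S^*$.

A \emph{gap} of a segment $P'$ is the subpath strictly between two
successive base vertices of $P'$. By Lemma~\ref{lem:barrier}, a gap is
nonempty and no chord joins it to the rest of $P'$. Let $q$ be the
total number of gaps in the higher segments. There are at most $s-1$
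higher segments, so
\[
                            q\ge|S^*|-(s-1).
\]
All outside neighbours of such a gap lie in $S^*$. This is clear for
its two neighbours along $H$, and follows from~\eqref{eq:upward},
applied to its own segment, for those reached by chords. These
neighbours separate the gap from $P$, so by $4$-connectivity there are
at least four of them.

Contract $P$ and each of the $q$ gaps to a vertex. Keep only these
vertices, the vertices of $S^*$, and the edges between the two
classes, and remove duplicate edges. The resulting simple bipartite
planar graph has $|S^*|+q+1$ vertices and at least $4q+|Y(P)|$ edges.
By Euler's formula, its size is at most twice its order. Thus
\[
                     |Y(P)|\le2(|S^*|-q)+2\le2s.
\]
Let $Y$ be the union of the sets $Y(P)$ over all segments.

Now let $Q$ be a subpath of a segment $P$ with $2\Lambda+2$ vertices.
It suffices to find a nonbase vertex of $Q$ that has degree two in
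$K_P$. Such a vertex is incident with at least two chords in $G$, and
all of them leave $P$ and hence end in $Y(P)$.

If $Q$ has two base vertices, it contains a gap. Either no chord of
$C_P$ meets this gap, or some chord has both ends in it and
Lemma~\ref{lem:rigid}(i) applies. In both cases the gap contains the
required vertex. If $Q$ has at most one base vertex, it contains
$\Lambda+1$ consecutive nonbase vertices. Were all of them of degree
at least three in $K_P$, Lemma~\ref{lem:rigid}(ii) would give a
matching with $\Lambda+1$ chords that misses two vertices.
Then~\eqref{eq:missed} would give $2(\Lambda+1)\le2\Lambda$, which is
false.
\end{proof}

A common neighbour $x$ of two vertices $u,v$ is \emph{regular for
$\{u,v\}$} if it has degree four in $G$ and both its neighbours on $H$
are also common neighbours of $u$ and $v$.

\begin{lemma}\label{lem:regular}
For any two vertices $u,v$, all but at most $2s+16$ of their common
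neighbours are regular for $\{u,v\}$.
\end{lemma}
\begin{proof}
We may assume that the set $T$ of common neighbours has size at least
three. The vertices of $T\cup\{u,v\}$ divide $H$ into paths, which we
call \emph{links}. Each link is an edge of $\Gamma(u,v)$ or runs
through one face of it. At most four links have an end in $\{u,v\}$.
The other links run through distinct faces, since no two links have
the same pair of ends.

Call a link \emph{clean} if both its ends lie in $T$, it contains no
edge of $F$, and no other link runs through its face. At most $s+8$
links are not clean: at most four end in $\{u,v\}$, at most four
others share a face with one of these, and at most $s$ contain an edge
of $F$.

Let $A$ be a clean link. It lies in a segment $P$, and the vertices
inside its face are exactly its internal vertices. Suppose it has an
internal vertex. Then some internal vertex $z$ is incident with no
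chord having both ends in $A$. This is immediate if there is no such
chord, and otherwise follows from Lemma~\ref{lem:rigid}(i) applied to
$(K_P,C_P)$. By planarity, the only possible neighbours of $z$ are
$u$, $v$ and its two neighbours on $A$. Its degree is at least four,
so $z\in T$, which is impossible for an internal vertex of a link.

Thus a clean link is a single edge through a face containing no
vertex. If both links at a vertex $x\in T$ are clean, they run through
the two faces of $\Gamma(u,v)$ incident with $x$. The neighbours of
$x$ are then $u$, $v$ and the other ends of these two links, so $x$ is
regular. At most $2(s+8)$ vertices are ends of links that are not
clean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $Y$ from Lemma~\ref{lem:hubs}. Call a vertex \emph{marked} if it
has at least two neighbours in $Y$. Call it \emph{exceptional} if it
is a common neighbour of some pair of vertices of $Y$ but is not
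regular for that pair. Let $X$ consist of the unmarked vertices and
the exceptional vertices.

By Lemma~\ref{lem:regular}, the number of exceptional vertices is at
most
\[
                     \binom{2s^2}{2}(2s+16)\le36s^5.
\]
Orient $H$, and consider the maximal subpaths of segments that consist
of unmarked vertices. Each has at most $2\Lambda+1$ vertices, by
Lemma~\ref{lem:hubs}. Each either begins a segment or follows a marked
vertex. Such a marked vertex is exceptional, since its successor on
$H$ is unmarked. There are therefore at most $s+36s^5\le37s^5$ of
these subpaths, and
\[
 |X|\le37s^5(2\Lambda+2)\le37\cdot172\cdot3000^5D^{23}<(10D)^{23}.
\]
Lemma~\ref{lem:exponential} now gives the stated bound on $|X|$.

A vertex outside $X$ is regular for some pair $\{u,v\}\subseteq Y$.
Its neighbours on $H$ are common neighbours of $u$ and $v$, so each of
them either lies in $X$ or is regular for the same pair. Hence all
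vertices of a component of $H-X$ are regular for one pair $\{u,v\}$.
That component contains neither $u$ nor $v$. In particular, $X$ is
nonempty, and $H-X$ has at most $|X|$ components, each a rim path.
\end{proof}

\section{Two-hub deletions and the main theorem}\label{sec:completion}

In the next three lemmas, $G$ is a $4$-connected plane graph of even
order $n$, and $u,v$ are two of its vertices. Put $J=G-u-v$ and
$h=m(J)$. By Theorem~\ref{thm:ham}, $J$ has a Hamiltonian cycle $C$.
Colours now refer to $C$. Deleting two vertices of different colours
from $C$ leaves even paths, and hence a graph with a perfect matching.

\begin{lemma}\label{lem:amplify}
If $u,v$ are the hubs of a rim path with $\ell\ge2$ vertices, then
\[
                       m(G)\ge\frac{\ell(\ell-2)}4\,h.
\]
\end{lemma}
\begin{proof}
The vertices of the rim path have degree two in $J$. A perfect
matching $N$ of $J$ therefore matches every internal vertex of the
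path along the path. So $N$ contains the perfect matching of a subpath
$x_1\cdots x_{2p}$ with $2p\ge\ell-2$. For $1\le i\le j\le p$, remove
the edges of $N$ covering $x_{2i-1},\ldots,x_{2j}$. Match $x_{2i-1}$
and $x_{2j}$ to the two hubs, in either order, and match the vertices
between them along the path. This produces
$p(p+1)\ge\ell(\ell-2)/4$ perfect matchings of $G$. In each of them,
the partners of the hubs identify the altered subpath, from which $N$
can be recovered. Thus no matching is counted twice.
\end{proof}

\begin{lemma}\label{lem:otherhubs}
Let $Q$ be a rim path of $G$ that avoids $u$ and $v$ and has a hub
$u'\notin\{u,v\}$. Then $Q$ has at most $2h+11$ vertices.
\end{lemma}
\begin{proof}
Let $Q$ have $\ell\ge2$ vertices, and choose
$\lfloor(\ell-2)/2\rfloor$ disjoint edges of $Q$ between internal
vertices. At most four edges of $C$ are incident with the hubs of $Q$.
An internal vertex of $Q$ on none of these edges has both its edges of
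$Q$ in $C$, because its degree in $G$ is four. Hence all but at most
four of the chosen edges belong to $C$. Each of those has an end $x$
whose colour differs from that of $u'$, and then $u'x$ lies in a
perfect matching of $J$. These matchings give distinct partners to
$u'$. Consequently
$h\ge\lfloor(\ell-2)/2\rfloor-4\ge(\ell-11)/2$.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that $u,v$ have $t\ge3$ common neighbours and that $G$ is not
a double wheel. Then
\[
                       m(G)\ge\frac34n^2-4n(n-t).
\]
\end{lemma}
\begin{proof}
The set $T$ of common neighbours divides $C$ into $t$ paths, again
called links. No two have the same pair of ends, so exactly one runs
through each face of $\Gamma(u,v)$. It follows that every edge of $J$
has both ends on one link, and that all neighbours in $J$ of an
internal vertex of a link lie on that link. Also, a vertex of degree
two in $J$ belongs to $T$, since $G$ has minimum degree at least four.

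If $C$ has no chord, then $T=V(J)$. In that case $G$ contains a
spanning double wheel, and equals it because a double wheel is a
maximal planar graph. So $C$ has a chord, with both ends on some link.
No internal vertex of that link has degree two in $J$. By
Lemma~\ref{lem:rigid}(i), the pair $(J,C)$ is not rigid.

Choose a perfect matching $N$ of $J$ containing a chord $e$ of $C$,
and a link $A$ containing both ends of $e$. The edges of $N$ with both
ends in $A$ cover all internal vertices of $A$. The vertices they
cover therefore form an even subpath $A'$ of $A$. The graph $J[V(A')]$
has at least two perfect matchings: one along $A'$, and one containing
$e$.

Let $d=n-2-t$ be the number of vertices of $J$ outside $T$. Then $A'$
has at most $d+2$ vertices, so $C-V(A')$ is a path $z_1\cdots z_{2p}$
with $2p\ge n-4-d>0$. For $i<j$ of different parity,
\[
 m(J-z_i-z_j)\ge
 \begin{cases}2,&\text{if $i$ is odd},\\
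              1,&\text{if $i$ is even}.\end{cases}
\]
In the first case, the rest of $z_1\cdots z_{2p}$ splits into even
paths, and either matching of $J[V(A')]$ can be used. In the second,
it is enough that $z_i,z_j$ have different colours. There are
$p(p+1)/2$ pairs of the first kind and $p(p-1)/2$ of the second, so
these lower bounds sum to at least $3p^2/2$. At most $dp$ of the pairs
contain a vertex outside $T$. Discarding them reduces the sum by at
most $2dp$. Each remaining pair can be matched to $u,v$ in two ways.
Hence
\[
 \begin{split}
 m(G)\ge3p^2-4dp&\ge\frac34(n-4-d)^2-2dn\\
                &\ge\frac34n^2-\Bigl(\frac72d+6\Bigr)n
                 \ge\frac34n^2-4n(d+2),
 \end{split}
\]
as required.
\end{proof}

The coefficient $3/4$ is attained by a local change to the double
wheel.

\begin{lemma}\label{lem:example}
For every even $n\ge8$, there is a $4$-connected planar triangulation
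of order $n$ with exactly $\frac34(n-2)(n-4)+1$ perfect matchings.
\end{lemma}
\begin{proof}
Put $p=(n-4)/2$ and take a double wheel with hubs $u,v$ and rim
$z_1\cdots z_{2p}z_1$. Delete $z_1z_{2p}$. In the resulting
quadrilateral face insert adjacent vertices $a,b$, join both to $z_1$
and $z_{2p}$, and add $ua$ and $vb$. This is a triangulation in which
every triangle bounds a face, so it is $4$-connected.

There are $p(p+1)$ perfect matchings containing $ab$, and $2p(p-1)$
that match $\{a,b\}$ to $\{z_1,z_{2p}\}$. Exactly one of $ua,vb$
occurs in $4p$ perfect matchings, and both occur in one. The total is
$3p(p+1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n_0$ and $c$ from~\eqref{eq:threshold}, and put
$k=(36560\log n)^{23}$. At $n=n_0$ we have $36560\log n<2^{27}$, and
hence $k^3<2^{1863}$. Since $n/k^3$ increases for $n\ge n_0$,
\begin{equation}\label{eq:ksmall}
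                              k^3\le2^{-137}n.
\end{equation}

Let $G$ be different from the double wheel. In
proving~\eqref{eq:second} we may assume that $m(G)\le n^2$. By
Theorem~\ref{thm:structure}, all but at most $k$ vertices are
partitioned into at most $k$ rim paths. Let a longest of these paths
have $\ell$ vertices and hubs $u,v$. Then $\ell\ge n/k-1$, so
$\ell-2\ge n/(2k)$ by~\eqref{eq:ksmall}. Lemma~\ref{lem:amplify}
gives
\[
             h=m(G-u-v)\le\frac{4n^2}{\ell(\ell-2)}\le16k^2.
\]

The vertices $u,v$ have degree at least $\ell>4$, so they lie on no
rim path. By Lemma~\ref{lem:otherhubs}, each path of the partition
whose pair of hubs differs from $\{u,v\}$ has at most $32k^2+11$
vertices. The vertices of all the other paths are common neighbours of
$u$ and $v$. The number $t$ of these common neighbours therefore
satisfies
\[
                    n-t\le k+k(32k^2+11)\le44k^3.
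\]
Lemma~\ref{lem:gap} now yields
\[
      m(G)\ge\frac34n^2-176nk^3=\frac34n^2-cn(\log n)^{69},
\]
which is~\eqref{eq:second}. By~\eqref{eq:ksmall}, the right side
exceeds $n^2/2$. The double wheel has $(n-2)^2/2$ perfect matchings,
so it is the unique minimizer. Since it is a triangulation,
Conjecture~\ref{conj:dw} follows.
\end{proof}

\end{document}
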